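\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\real{\mathbb R}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\iu{\mathrm i}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cR{\mathcal R}
\def\av#1{\langle #1\rangle}

\begin{document}

\title{On the long-time behaviour of the Boris algorithm\\ in a strong magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Boris algorithm and its large-stepsize modification by Xiao and Qin [Computer Physics Comm., 265:107981, 2021] are used to follow charged particles in fusion devices over very long times. Their success is commonly attributed to volume preservation. This paper determines the long-time behaviour of both methods in a strongly non-uniform field of strength $1/\eps$, for nonresonant step sizes $h\le\eps^{1/2+\delta}$. In arbitrary geometry they reproduce the drift of trapped particles over times $1/\eps$. In an up-down symmetric tokamak they nearly conserve energy, toroidal momentum and magnetic moment over times $\eps^{-N}$ for every $N$. Without this symmetry, passing particles follow an explicit numerical transport equation on the time scale $h^{-2}$. In a Solov'ev equilibrium it carries them across the flux surfaces by a distance independent of $h$ and $\eps$, whereas the exact particles stay within $O(\eps)$ of their surface for all times. Volume preservation therefore does not ensure numerical confinement. The proofs use an averaging procedure for the Boris map that is uniform in $h/\eps$.
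\end{abstract}

\section{Introduction}

Simulations of fast ions in a fusion device follow each particle for $10^8$ or more time steps, usually with the Boris algorithm \cite{boris,tretiak}. What such a computation must get right is confinement: a particle should cross the magnetic surfaces only if the physics makes it do so. Qin et al.\ \cite{qin} showed that the Boris algorithm preserves phase space volume and proposed this as the reason for its long-time accuracy. The method is not variational \cite{ellison}, and so the long-time theory of symplectic integrators does not apply to it.

For fields of moderate strength, Hairer \& Lubich \cite{hl18} proved near-conservation of energy when the magnetic field is constant or the electric potential is quadratic, and of momentum when the magnetic field is constant. In other cases they observed drifts numerically. For strong non-uniform fields, long-time conservation of energy and magnetic moment is known for a variational integrator with step sizes of the order of the gyroperiod \cite{hl20}, and for a filtered variational integrator with large steps in a nearly constant field \cite{hls}. Recent error bounds that are uniform in the field strength, such as \cite{hm,hlw26}, concern constant or slowly varying fields. Numerical experience with the Boris algorithm in tokamaks is mixed. Bounded errors are reported in \cite{qin,xq,liu}, while Tretiak et al.\ \cite{tretiak} measured a stepsize-dependent radial drift in realistic equilibria.

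The same question arises for steps that are much longer than the gyroperiod. The drifts of the Boris algorithm in this regime were studied formally by Parker \& Birdsall \cite{pb}. Xiao \& Qin \cite{xq} add the mirror force to the electric field, as Vu \& Brackbill \cite{vb} had done in a related scheme, and start with a velocity parallel to the magnetic field. They report stable orbits over $10^8$ steps. Lubich \& Shi \cite{ls} proved that this modified method is of second order on bounded time intervals when $h^2\sim\eps$, where $1/\eps$ is the field strength. Shi \cite{shi} reached times $1/\eps$ for a purely toroidal axisymmetric field. We know of no long-time result for either method in a tokamak, a mirror machine or a stellarator.

\emph{The aim of this paper is to establish over which times, and for what reason, the standard and the modified Boris algorithm keep a particle on its orbit in a strong non-uniform magnetic field, and to find the equation that governs them when they do not.}

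In Section~\ref{sec:main} we describe the setting and the two methods and state the results. Theorem~\ref{thm:drift} shows that the drift of trapped particles is reproduced in arbitrary geometry. Theorem~\ref{thm:sym} gives confinement over times $\eps^{-N}$ in axisymmetric fields that have a reflection symmetry. Theorem~\ref{thm:transport} gives the numerical transport equation in the absence of such a symmetry, and Theorem~\ref{thm:any} shows that the resulting failure also occurs in the stepsize regime of \cite{ls}. Section~\ref{sec:ex} works out explicit examples. Section~\ref{sec:proof} develops the averaging procedure and contains the proofs of the theorems.

\section{The Boris method and its long-time behaviour}\label{sec:main}

\subsection{Setting}

We consider a particle of unit mass and charge,
\begin{equation}\label{ode}
\ddot x=\dot x\times B(x)-\nabla\phi(x),\qquad B=\frac1\eps\,B_1,\qquad 0<\eps\ll1 .
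\end{equation}
Here $B_1$ and $\phi$ are smooth and independent of $\eps$, $\operatorname{div}B_1=0$, and $B_1$ does not vanish in the region considered. We write $b=B_1/|B_1|$ for the field direction, $\kappa=b'b$ for the curvature, and $\ell$ for the arclength along field lines. We label the field lines by a function $\chi$ with values in $\real^d$, in one of two ways.

\begin{itemize}
\item[(G)] \emph{General geometry}, $d=2$. The labels $\chi=(\chi_1,\chi_2)$ satisfy $B_1=\nabla\chi_1\times\nabla\chi_2$. Such labels exist near every simple arc of a field line.
\item[(A)] \emph{Axisymmetric geometry}, $d=1$. In cylindrical coordinates $(r,\vartheta,z)$, the components of $B_1$ and the potential $\phi$ are independent of $\vartheta$. The label is the flux function $\chi=\psi$, defined by $\nabla\psi=\xi\times B_1$ with $\xi(x)=e_z\times x$. We work where $r>0$ and $\nabla\psi\ne0$. Positions are taken modulo rotations, so that $\ell$ parametrizes the contours of $\psi$ in the $(r,z)$ plane.
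\end{itemize}

In case (A), the solutions of \eqref{ode} conserve the toroidal momentum
\begin{equation}\label{p}
p(x,\dot x)=\psi(x)+\eps\,\xi(x)\cdot\dot x .
\end{equation}
Together with energy conservation, this keeps a particle within $O(\eps)$ of a closed flux surface for all times.

\subsection{Standard and modified Boris method}

Both methods are of the form
\begin{equation}\label{boris}
\frac{x^{n+1}-2x^n+x^{n-1}}{h^2}=v^n\times B(x^n)-\nabla V(x^n),\qquad v^n=\frac{x^{n+1}-x^{n-1}}{2h},
\end{equation}
with $V=\phi+m|B_1|$ for a constant $m\ge0$. We set $t_n=nh$ and describe the numerical solution by
\[
Y^n=(q^n,w^n)=\Bigl(\frac{x^n+x^{n+1}}2,\ \frac{x^{n+1}-x^n}h\Bigr).
\]
For a point $Y=(q,w)$ we define
\[
u=b(q)\cdot w,\qquad w_\perp=w-ub(q),\qquad \mu=\frac{|w_\perp|^2}{2|B_1(q)|},\qquad H=\tfrac12|w|^2+V(q),
\]
and we collect the slow variables in $I(Y)=(\chi(q),H,\mu)\in\real^{d+2}$.

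The \emph{standard method} has $m=0$ and may be started from $Y^0=(x(0),\dot x(0))$. The \emph{modified method} of \cite{xq} has $m=\mu(x(0),\dot x(0))$ and starts from $x^0=x(0)$ and $v^0=(b\cdot\dot x(0))\,b$. It then has $\mu(Y^0)=O(h^2)$, and $\chi(q^0)$ and $H(Y^0)$ equal the initial label and energy of the particle up to $O(h^2)$. For either method, $m+\mu$ represents the physical magnetic moment divided by $\eps$. The theorems below allow any $m$ and any starting point $Y^0$ over the orbits that we now describe.

To leading order a guiding centre moves along its field line according to
\begin{equation}\label{gc}
\dot\chi=0,\qquad\dot\mu=0,\qquad\dot\ell=u,\qquad\dot u=-\partial_\ell\bigl(V+\mu|B_1|\bigr).
\end{equation}
This flow conserves $I$. An \emph{orbit} will mean a non-constant periodic solution of \eqref{gc}, with $\ell$ taken periodically on a closed field line or contour. The orbit is \emph{trapped} if $u$ changes sign and \emph{passing} otherwise. Separatrices and equilibria are thus excluded.

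Every orbit belongs to a smooth family of orbits $\Gamma(I)$ with periods $T(I)$, where $I$ ranges over the closure of a set $Q$, the intersection of a bounded open box with $\{\mu\ge0\}$. We fix such a family and a compact set $Q_0\subset Q$. For $Q'\subset Q$, let $\cF(Q')\subset\real^6$ be the set of points $(q,w)$ that lie over an orbit $\Gamma(I)$ with $I\in Q'$. For a function $G$ on $\cF(Q)$, rotation invariant in case (A), we write $G_0$ for its average over the direction of $w_\perp$, and $\av G(I)$ for the time average of $G_0$ along $\Gamma(I)$.

\subsection{Long-time error bounds}

A Boris step turns $w_\perp$ through the angle $\theta(x)=2\arctan(h|B(x)|/2)$. We fix $\delta,\gamma\in(0,\frac12]$ and assume
\begin{equation}\label{step}
h\le\eps^{1/2+\delta},\qquad |\sin(k\theta(x)/2)|\ge\gamma\sin\theta(x)\quad\text{for }k=1,\dots,K,
\end{equation}
for all $x$ in a fixed neighbourhood of the positions in $\cF(Q)$. The second condition excludes numerical resonances. It holds automatically if $h|B|\le\pi/K$, where the gyration is resolved, and if $h|B|\ge3K$, where it is not. The small parameter of the theory is
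\[
\eta=\eps+\frac{h^2}\eps,\qquad\text{which satisfies}\quad 2h\le\eta\le2\eps^{2\delta}.
\]
Theorems~\ref{thm:drift}--\ref{thm:transport} are to be read as follows. There exist an integer $K$ and positive constants $\eps_0,c,C$ such that the assertion holds for all $\eps\le\eps_0$, all $h$ satisfying \eqref{step}, and all $Y^0\in\cF(Q_0)$. These constants depend on $B_1$, $V$, the family, $Q_0$, $\delta$, $\gamma$ and, where they occur, on $\tau_*$ and $N$. They are independent of $h$, $\eps$ and $n$.

The first result concerns the physical drift. The classical bounce-averaged drift equations \cite{northrop} are
\begin{equation}\label{bounce}
\frac{\d\bar\chi}{\d\tau}=\av{v_d\cdot\nabla\chi}(\bar I),\qquad\frac{\d\bar H}{\d\tau}=\frac{\d\bar\mu}{\d\tau}=0,\qquad
v_d=\frac{b\times(\nabla V+\mu\nabla|B_1|+u^2\kappa)}{|B_1|}.
\end{equation}

\begin{theorem}[Drift in general geometry]\label{thm:drift}
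In case {\rm(G)}, suppose that the solution of \eqref{bounce} with $\bar I(0)=I(Y^0)$ stays in $Q_0$ for $0\le\tau\le\tau_*$. Then
\[
|I(Y^n)-\bar I(\eps t_n)|\le C\eta\qquad\text{for }\ 0\le t_n\le\tau_*/\eps .
\]
The solution of $\ddot x=\dot x\times B-\nabla V$ with initial value $Y^0$ satisfies the same bound with $C\eps$ in place of $C\eta$.
\end{theorem}

Equations \eqref{gc} and \eqref{bounce} involve $V$ and $\mu$ only through $V+\mu|B_1|$. Hence both methods give the field line, the energy and the magnetic moment of the solution of \eqref{ode} with an error $O(\eta)$ over times $1/\eps$. A drift that passes through finitely many families is covered by repeated application of the theorem.

In axisymmetric geometry the physical drift has no mean radial component, and the question is how long this remains true numerically.

\begin{theorem}[Confinement by symmetry]\label{thm:sym}
In case {\rm(A)}, assume one of the following.
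\begin{itemize}
\item[\rm(i)] The functions $\psi$, $\xi\cdot B_1$ and $\phi$ are even in $z$, and an orbit of the family meets the plane $z=0$.
\item[\rm(ii)] The field has no toroidal component, $\xi\cdot B_1=0$, and the orbits are trapped.
\end{itemize}
Then, for arbitrary $N\ge1$ and $0\le t_n\le\eps^{-N}$,
\[
|p(Y^n)-p(Y^0)|\le Ch^2,\qquad|H(Y^n)-H(Y^0)|\le Ch^2,\qquad|\mu(Y^n)-\mu(Y^0)|\le C\eta .
\]
In particular, $|\psi(q^n)-\psi(q^0)|\le C(\eps+h^2)$.
\end{theorem}

Case (i) is that of an up-down symmetric tokamak. Case (ii) includes axisymmetric mirror machines and the dipole field.

Now consider a family of passing orbits in a general axisymmetric field, and let $\sigma$ be the sign of $u$. For an axisymmetric function $f(x)$ we define
\begin{equation}\label{Lambda}
\Lambda[f](\psi,H,\mu)=-\frac\sigma{12}\oint\Bigl(\bigl(2(H-V)-5\mu|B_1|\bigr)f'''(b,b,b)+3\mu|B_1|\,b\cdot\nabla\Delta f\Bigr)\d\ell .
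\end{equation}
The integral is taken once around the contour of $\psi$ in the direction of $b$, and $f'''$ is the third derivative in Cartesian coordinates. The \emph{numerical transport equation} is $\d\bar I/\d\tau=g(\bar I)$, where $g=(g_\psi,g_H,g_\mu)$ is given by
\begin{equation}\label{g}
g_\psi=\frac{\Lambda[\psi]}T,\qquad g_H=\frac{\Lambda[V]}T,\qquad
g_\mu=-\frac1T\int_0^\mu\bigl(\partial_\psi\Lambda[\psi]+\partial_H\Lambda[V]\bigr)\,\d\mu' .
\end{equation}
It contains neither $h$ nor $\eps$.

\begin{theorem}[Numerical transport]\label{thm:transport}
In case {\rm(A)}, assume in addition that $h\ge\eps^{1/\delta}$.
\begin{itemize}
\item[\rm(a)] Let the orbits be passing, and suppose that the solution of $\d\bar I/\d\tau=g(\bar I)$ with $\bar I(0)=I(Y^0)$ stays in $Q_0$ for $0\le\tau\le\tau_*$. Then
\[
|I(Y^n)-\bar I(h^2t_n)|\le C\eta\qquad\text{for }\ 0\le t_n\le\tau_*/h^2 .
\]
\item[\rm(b)] If the orbits are trapped, then $|I(Y^n)-I(Y^0)|\le C\eta\,(1+h^2t_n)$ for $0\le t_n\le c/(h^2\eta)$.
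\end{itemize}
\end{theorem}

Wherever $g_\psi\neq0$, a passing particle thus moves across the flux surfaces by a distance independent of $h$ and $\eps$ in a time proportional to $h^{-2}$. Section~\ref{sec:tilt} shows that this happens in a magnetohydrodynamic equilibrium, so the symmetry in Theorem~\ref{thm:sym} cannot be dispensed with. For the modified method the failure occurs with all step sizes.

\begin{theorem}[Arbitrary step sizes]\label{thm:any}
In case {\rm(A)}, let $\Gamma(I_*)$ be a passing orbit with $\mu=0$ and $g_\psi(I_*)\ne0$. There are $\varrho,C>0$ such that for all $h,\eps\le\varrho$, with no relation between them, no numerical trajectory $Y^n$ stays within distance $\varrho$ of $\cF(\{I_*\})$ for longer than the time $C/h^2$.
\end{theorem}

\begin{remark}
For $h^2\sim\eps$, the regime of \cite{ls}, Theorem~\ref{thm:any} says that the modified method has left the orbit, or has developed a spurious gyration of order one, by the time $C/\eps$. The accuracy over such times that was obtained in \cite{shi} for purely toroidal fields therefore does not extend to general tokamak fields. For $h^2\sim\eps$, even symmetry does not prevent a spurious gyration; see Section~\ref{sec:inst}.
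\end{remark}

\begin{remark}
The theorems apply to the \emph{unmodified} method with $\eps\ll h\le\eps^{1/2+\delta}$, in agreement with the formal analysis in \cite{pb}. The starting value matters here. Prescribing the centred velocity $v^0=\dot x(0)$ makes $|w^0_\perp|$ larger than $|\dot x_\perp(0)|$ by a factor of about $h|B|/2$, and then $Y^0$ represents a different particle.
\end{remark}

\section{Examples}\label{sec:ex}

The computations in this section are analytical. We report no numerical experiments.

\subsection{The tokamak field of Xiao and Qin}

The test field in \cite{xq,ls} has $\psi=\frac14((r-1)^2+z^2)$, $\xi\cdot B_1=1$ and $\phi=0$. It satisfies hypothesis (i) of Theorem~\ref{thm:sym}, and the orbit computed in those papers is trapped. For step sizes satisfying \eqref{step}, each of these two features by itself removes the drift on the time scale $h^{-2}$.

\subsection{A tilted Solov'ev equilibrium}\label{sec:tilt}

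With $y=r^2-1$ and $|\beta|<1$, let $\phi=0$ and
\begin{equation}\label{sol}
\psi=\tfrac12\bigl(y^2+2\beta yz+z^2\bigr),\qquad
B_1=\frac1r\Bigl(-\partial_z\psi\;e_r+\sqrt{4-2\psi}\;e_\vartheta+\partial_r\psi\;e_z\Bigr).
\end{equation}
Since $\partial_r^2\psi-r^{-1}\partial_r\psi+\partial_z^2\psi=4r^2+1$, this is a solution of the Grad--Shafranov equation of Solov'ev type \cite{solovev}. Its flux surfaces surround the magnetic axis $r=1$, $z=0$, on which $|B_1|=2$. They are up-down symmetric only for $\beta=0$.

\begin{proposition}\label{prop:tilt}
Fix $m,\mu\ge0$ and $H>2(m+\mu)$, and let $u_*=\sigma\sqrt{2H-4(m+\mu)}$. Then, as $\psi\to0$,
\[
g_\psi=-\beta\bigl(m+\tfrac32\mu\bigr)u_*\,\psi+O(\psi^{3/2}).
\]
\end{proposition}

\begin{proof}
Along a straight line, $y$ is a quadratic function and $z$ is a linear function. This gives
\[
\psi'''(b,b,b)=6(1-b_z^2)\,b\cdot\nabla(y+\beta z),\qquad\Delta\psi=8y+4\beta z+5 .
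\]
A contour of $\psi$ has length $O(\psi^{1/2})$, and on it $b_z^2=O(\psi)$ and $|B_1|=2-y+O(\psi)$. The field lines satisfy $\d y/\d\ell=-2\partial_z\psi/|B_1|$ and $\d z/\d\ell=2\partial_y\psi/|B_1|$. They run counterclockwise around an ellipse of area $L\psi$ in the $(y,z)$ plane, where $L=2\pi/\sqrt{1-\beta^2}$, and $T=L/|u_*|+O(\psi^{1/2})$. Up to $O(\psi^{3/2})$ we thus have $\oint|B_1|\,\d y=0$ and $\oint|B_1|\,\d z=-L\psi$, and
\begin{align*}
\Lambda[\psi]&=-\frac\sigma{12}\oint\Bigl(6\bigl(2H-(2m+5\mu)|B_1|\bigr)(\d y+\beta\,\d z)+3\mu|B_1|(8\,\d y+4\beta\,\d z)\Bigr)\\
&=-\sigma\beta\bigl(m+\tfrac32\mu\bigr)L\psi .
\end{align*}
Division by $T$ yields the result.
\end{proof}

For $\beta\ne0$, both methods therefore push a passing particle with nonzero magnetic moment outwards if $\beta u_*<0$ and inwards if $\beta u_*>0$, on every sufficiently small flux surface. The standard method does so although it preserves both the volume and, since $V=0$, the energy exactly.

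\subsection{A parasitic instability for $h^2\sim\eps$}\label{sec:inst}

\begin{proposition}
Consider the symmetric field \eqref{sol} with $\beta=0$ and $V=0$, and let $h^2=\lambda\eps$ with fixed $\lambda>0$. There are $c,C>0$ such that for every small $a_0>0$ and all sufficiently small $h$, some numerical trajectory starts on the magnetic axis with $|w^0_\perp|\le a_0$ and reaches $|w^n_\perp|\ge c$ at a time $t_n\le C\log(1/a_0)$.
\end{proposition}

\begin{proof}
We have $\theta=\pi-h\Omega+O(h^3)$ with $\Omega=4/(\lambda|B_1|)$. Let $e_1,e_2$ be a smooth orthonormal frame perpendicular to $b$ that equals $e_r,e_z$ on the axis, and put $a_j=e_j\cdot w$. Expanding the one-step form \eqref{map} below in $h$ shows that a Boris step followed by $a\mapsto-a$ is, up to $O(h^2)$, an Euler step for
\[
\dot q=ub,\qquad\dot u=w_\perp\cdot b'w_\perp,\qquad
\dot a_j=u\,(e_j'b)\cdot w_\perp-u\,e_j\cdot b'w_\perp-\Omega\,e_j\cdot(w_\perp\times b).
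\]
This system is invariant under $a\mapsto-a$, so the even iterates converge to its solutions on bounded time intervals as $h\to0$. The axis is invariant, and on it the system reads
\[
\dot u=\tfrac32a_1a_2,\qquad\dot a_1=\Bigl(\frac u2+\frac2\lambda\Bigr)a_2,\qquad\dot a_2=-\Bigl(2u+\frac2\lambda\Bigr)a_1 .
\]
For $-4<\lambda u<-1$ the equilibrium $(u,0,0)$ has a positive eigenvalue. A solution on its strong unstable manifold tends to it exponentially as $t\to-\infty$, and provides the starting values.
\end{proof}

\section{Averaging of the Boris map and proofs of Theorems~\ref{thm:drift}--\ref{thm:any}}\label{sec:proof}

We construct functions on phase space that change very slowly under the Boris map. The technique is that of successive averaging \cite{kruskal,akn}, and the setting is close to that of the nearly periodic maps of \cite{bhl}. Here, however, the rotation angle may be close to $0$, close to $\pi$ or in between, and there is no symplectic structure to supply an adiabatic invariant. In its place we use reversibility and volume preservation. That the former suppresses secular terms is familiar from \cite[Chapter XI]{gni}. That the latter constrains the drift of a single action variable is familiar from the theory of volume-preserving maps \cite{cs}.

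\subsection{The Boris map}

The map $\Phi:(q,w)\mapsto(q^+,w^+)$ with $Y^{n+1}=\Phi(Y^n)$ is
\begin{equation}\label{map}
x=q+\tfrac h2w,\qquad w^+=R(x)\bigl(w-\tfrac h2\nabla V(x)\bigr)-\tfrac h2\nabla V(x),\qquad q^+=x+\tfrac h2w^+,
\end{equation}
where $R=\e^{\theta J}$ and $Jw=w\times b$. It is a composition of shears and a rotation, and so it preserves volume. We note that
\begin{equation}\label{theta}
\nabla\theta=\sin\theta\;\nabla\log|B_1|,\qquad\frac h{\sin\theta}=\frac1{|B|}+\frac{h^2|B|}4\le C\eta .
\end{equation}
By the first identity, all derivatives of $\theta$ are bounded by multiples of $\sin\theta$. In particular, $R$ is smooth uniformly in $h$ and $\eps$.

The functions in this section depend on $(h,\eps)$. Unless a bound is called pointwise, $G=O(s)$ means that $G/s$ and each of its derivatives are bounded uniformly in $(h,\eps)$. In case (A), all scalar functions that we average are rotation invariant, and our constructions preserve this. Finitely many times, and without further mention, we shrink $Q$ to a smaller box containing $Q_0$, decrease $\eps_0$ and increase $K$.

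Let $\Theta_\alpha(q,w)=(q,\e^{\alpha J(q)}w)$, and define the gyro-harmonics of $G$ by
\[
G_k=\frac1{2\pi}\int_0^{2\pi}\e^{-\iu k\alpha}\,G\circ\Theta_\alpha\,\d\alpha .
\]
We say that $G$ has \emph{finite degree} if $G_k=0$ for $|k|$ beyond a bound independent of $(h,\eps)$. Polynomials in $w$ have finite degree. A function $G=O(1)$ is \emph{gyro-invariant} if $G=G_0$. By Whitney's theorem on even functions \cite{whitney}, it is then an $O(1)$ function of $(q,u,\mu)$, smooth up to $\mu=0$. Hence $G=O(s)$ implies $\av G=O(s)$ as a function of $I$. We also regard $\av G$ as a function on phase space.

Let $\cA$ be the class of functions $G=O(1)$ that can be written, for every $N$, as an $O(1)$ function of finite degree plus $O(\eta^N)$. This class is an algebra. It is closed under differentiation, because $\Theta_\alpha$, its inverse and their derivatives are trigonometric polynomials in $\alpha$. If $G\in\cA$ and $G=O(\eta)$, then $G/\eta\in\cA$.

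With $\Phi_0(q,w)=(q,R(q)w)$ we have $(G\circ\Phi_0)_k=\e^{\iu k\theta}G_k$. Taylor expansion of \eqref{map} shows that the components of $(\Phi-\Phi_0)/h$ are in $\cA$. Since $h\le\eta$, another Taylor expansion gives
\begin{equation}\label{comp}
G\in\cA\quad\Longrightarrow\quad G\circ\Phi_0\in\cA,\qquad\frac{G\circ\Phi-G\circ\Phi_0}h\in\cA .
\end{equation}
The last function is $O(s)$ if $G=O(s)$. We denote the discrete time derivative by
\[
\cD G=\frac{G\circ\Phi-G}h,
\]
and the derivative along the flow \eqref{gc} by $X$.

\begin{lemma}\label{lem:gc}
If $G=O(1)$ is gyro-invariant, then $\cD G\in\cA$ and $(\cD G)_0=XG+O(h)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{comp} and $G\circ\Phi_0=G$. For the second, it suffices by the chain rule to consider the functions $q$, $\frac12|w|^2$ and $u$. With $v=\frac12(w+w^+)$ we have
\begin{equation}\label{incr}
\begin{gathered}
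\cD q=v,\qquad\cD\bigl(\tfrac12|w|^2\bigr)=-v\cdot\nabla V(x),\\
\cD u=-b\cdot\nabla V+\tfrac12\bigl(w\cdot b'w+w^+\cdot b'w^+\bigr)+O(h).
\end{gathered}
\end{equation}
The last formula is obtained from $b(x)\cdot(w^+-w)=-h\,b(x)\cdot\nabla V(x)$ by expanding $b(q)$ and $b(q^+)$ at $x$. Now $w^+=R(q)w+O(h)$, so $v_0=ub+O(h)$. Moreover, $b^\top b'=0$ and $\operatorname{div}B_1=0$ give
\[
(w\cdot b'w)_0=\mu|B_1|\operatorname{div}b=-\mu\,b\cdot\nabla|B_1| .
\]
The gyro-averages in \eqref{incr} are therefore those of \eqref{gc}, up to $O(h)$.
\end{proof}

We next correct the labels and the energy so that their increments become explicit. For a smooth function $f(x)$ let $\tilde f(q,w)=f(q)-\frac{h^2}8f''(q)(w,w)$. We put
\[
P_i=\tilde\chi_i+\eps\,\nu_i(q)\cdot w\quad(i=1,\dots,d),\qquad P_{d+1}=\tfrac12|w|^2+\tilde V,
\]
where $\nu_i=b\times\nabla\chi_i/|B_1|$ in case (G) and $\nu_1=\xi$ in case (A). In both cases $\nu_i\times B_1=\nabla\chi_i$, and $P=(\chi,H)+O(\eta)$.

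\begin{lemma}\label{lem:P}
We have $\cD P_i=\omega A_i$ with $A_i\in\cA$ and $(A_i)_0=a_i+O(\eta)$, where
\begin{align*}
&\text{in case {\rm(G):}}&&\omega=\eps,&&a_i=v_d\cdot\nabla\chi_i\quad(i=1,2),&&a_3=0,\\
&\text{in case {\rm(A):}}&&\omega=h^2,&&a_1=-\tfrac1{12}\bigl(\psi'''(w,w,w)\bigr)_0,&&a_2=-\tfrac1{12}\bigl(V'''(w,w,w)\bigr)_0 .
\end{align*}
\end{lemma}

\begin{proof}
Taylor expansion at $q$ and at $q^+$, respectively, gives
\begin{align*}
f(x)-\tfrac h2\,w\cdot\nabla f(x)&=\tilde f(q,w)-\tfrac{h^3}{24}f'''(w,w,w)+O(h^4),\\
f(x)+\tfrac h2\,w^+\cdot\nabla f(x)&=\tilde f(q^+,w^+)+\tfrac{h^3}{24}f'''(w^+,w^+,w^+)+O(h^4).
\end{align*}
Subtracting, we obtain the error formula of the trapezoidal rule,
\begin{equation}\label{trap}
\cD\tilde f=v\cdot\nabla f(x)-\tfrac{h^2}{24}\bigl(f'''(w,w,w)+f'''(w^+,w^+,w^+)\bigr)+O(h^3).
\end{equation}
With $f=V$ and \eqref{incr}, this gives the claim for $P_{d+1}$. In case (G) we use here that $h^2\le\eps\eta$.

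For the labels we drop the index $i$. Multiplying $w^+-w=h(v\times B(x)-\nabla V(x))$ by $\nu(x)$ and expanding $\nu(q)$ and $\nu(q^+)$ at $x$, we find
\begin{equation}\label{nu}
\cD(\eps\,\nu\cdot w)=-v\cdot\nabla\chi(x)+\eps\Bigl(-\nu\cdot\nabla V+\tfrac12\bigl(w\cdot\nu'w+w^+\cdot\nu'w^+\bigr)+O(h)\Bigr).
\end{equation}
We add \eqref{trap} with $f=\chi$. In case (A) the large bracket in \eqref{nu} vanishes identically, because $\xi$ is linear and skew-symmetric and $\xi\cdot\nabla V=0$. In case (G), the identities $\nu\cdot b=0$ and $(\operatorname{curl}b)_\perp=b\times\kappa$ give
\[
b\cdot\nu'b=-\nu\cdot\kappa,\qquad\operatorname{div}\nu=\nabla\chi\cdot\operatorname{curl}\frac b{|B_1|}=-\nu\cdot\kappa-\nu\cdot\nabla\log|B_1| .
\]
Hence
\[
(w\cdot\nu'w)_0=u^2\,b\cdot\nu'b+\mu|B_1|(\operatorname{div}\nu-b\cdot\nu'b)=-\nu\cdot(u^2\kappa+\mu\nabla|B_1|),
\]
and the gyro-average of the bracket is $v_d\cdot\nabla\chi+O(h)$. Finally, the Taylor remainders above are powers of $h$ times smooth functions of $(q,w,w^+,h)$, so that $A_i\in\cA$.
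\end{proof}

The terms of order $h^2$ in \eqref{trap} correspond to the leading terms in the backward error analysis of \cite{hl18}. Here they come with remainders that are independent of $\eps$.

\subsection{Averaging over the gyration and over the orbit}

\begin{lemma}\label{lem:av}
Let $G\in\cA$.
\begin{itemize}
\item[\rm(a)] There are $W,G'\in\cA$ with $W=O(\eta)$ and $G=G_0+\cD W+\eta G'$.
\item[\rm(b)] There are $W,G'\in\cA$ with $G=\av G+\cD W+\eta G'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $K$ such that $G-\sum_{|k|\le K}G_k=O(\eta)$, and put
\[
W=\sum_{0<|k|\le K}\frac h{\e^{\iu k\theta}-1}\,G_k .
\]
By \eqref{step}, $|\e^{\iu k\theta}-1|\ge2\gamma\sin\theta$. Since all derivatives of $\theta$ are bounded by multiples of $\sin\theta$, the second formula in \eqref{theta} shows that the coefficients are $O(\eta)$, together with their derivatives. So $W=O(\eta)$. By construction $(W\circ\Phi_0-W)/h=\sum_{0<|k|\le K}G_k$. By \eqref{comp}, $\cD W$ differs from this sum by an $O(\eta)$ function in $\cA$.

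(b) Let $\varphi_t$ be the flow of \eqref{gc}. The gyro-invariant function
\begin{equation}\label{W2}
W_1=\frac1T\int_0^Tt\,\bigl(G_0-\av G\bigr)\circ\varphi_t\,\d t
\end{equation}
is $O(1)$, and integration by parts shows that $XW_1=G_0-\av G$. By Lemma~\ref{lem:gc}, $G-\cD W_1$ is in $\cA$ and has the gyro-average $\av G+O(h)$. We apply (a) to this function and add the two correctors.
\end{proof}

Since $X\mu=0$, Lemma~\ref{lem:gc} and Lemma~\ref{lem:av}(a) with $G=\cD\mu$ yield a function
\begin{equation}\label{mu1}
\mu_1=\mu+O(\eta)\in\cA\qquad\text{with}\qquad\eta^{-1}\cD\mu_1\in\cA .
\end{equation}

\subsection{The role of volume preservation}

The bound \eqref{mu1} controls $\mu$ only over times $1/\eta$, which may be much shorter than $1/\omega$. We now show that the mean rate of change of $\mu$ is in fact $O(\omega)$, and that it is determined by the rates $a_i$ of Lemma~\ref{lem:P}.

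We distinguish two types of family. The family is of \emph{type 1} if $Q$ meets $\{\mu=0\}$. A passing orbit remains passing when $\mu$ is decreased at fixed $(\chi,H)$, and so we can enlarge every passing family to one of type 1. Otherwise the orbits are trapped, we may assume that $\mu$ is bounded away from $0$ on $Q$, and we speak of \emph{type 2}. In that case $\Gamma(I)$ bounds a disc $D(I)$ in the $(\ell,u)$ plane at fixed $(\chi,H)$. These discs are nested, they are symmetric under $u\mapsto-u$, and inside $D(I)$ the magnetic moment is larger than on $\Gamma(I)$. The functions $P_i$ are defined over the discs, and Lemma~\ref{lem:P} holds there as well. We put
\[
\cE[G](I)=\int_0^\mu T\av G\,\d\mu'\quad\text{(type 1)},\qquad
\cE[G](I)=-\iint_{D(I)}G_0\,\frac{\d\ell\,\d u}{|B_1|}\quad\text{(type 2)}.
\]
If $G=O(s)$, then $\cE[G]=O(s)$. With $\partial_1,\dots,\partial_{d+1}$ the derivatives with respect to the components of $(\chi,H)$, we define $g=(g_1,\dots,g_{d+1},g_\mu)$ by
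\begin{equation}\label{ggen}
g_i=\av{a_i},\qquad g_\mu=-\frac1T\sum_{i=1}^{d+1}\partial_i\,\cE[a_i].
\end{equation}
We will see in Section~\ref{sec:end} that this agrees with \eqref{g}.

\begin{lemma}\label{lem:vol}
Let $\hat\mu=\mu+O(\eta)$ satisfy $\cD\hat\mu=sG$, where $G\in\cA$ and $\omega\le s\le2\eta$. Then
\[
s\av G=\omega g_\mu+O(\eta s).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: test functions.} Let $\zeta$ be a smooth function with compact support in the interior of a fixed box that is slightly smaller than $Q$. For type 1 this box still reaches down to $\mu=0$. We define $f$ on $\real^{d+2}$, with $\partial_\mu f=\zeta$, by
\[
f=-\int_\mu^\infty\zeta\,\d\mu'\quad\text{(type 1)},\qquad f=\int_{-\infty}^\mu\zeta\,\d\mu'\quad\text{(type 2)}.
\]
Let $\hat I=(P,\hat\mu)=I+O(\eta)$ and $F=f(\hat I)$ on $\cF(Q)$. For type 2 we continue $F$ over the discs by $f(P,+\infty)$. Elsewhere we set $F=0$. For small $\eta$ the function $F$ is smooth with compact support, and volume preservation gives
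\begin{equation}\label{zero}
\int\cD F\,\d q\,\d w=0 .
\end{equation}

\emph{Step 2: integration over the orbits.} After integration over the gyrophase, and over $\vartheta$ in case (A), the volume element is a constant multiple of
\[
\d\chi\,\d\ell\,\d u\,\d\mu=\d\chi\,\d H\,\d\mu\,\d t=\d\chi\,\d H\,\frac{\d\ell\,\d u}{|B_1|},
\]
where $t$ is the time along the orbit. We omit the constant. Let $Z=O(1)$ be a function on phase space, and let $\alpha$ be a multi-index. Integration by parts, preceded by Fubini's theorem in the second formula, gives
\begin{align}
\int(\partial^\alpha\partial_\mu f)(I)\,Z\,\d q\,\d w&=(-1)^{|\alpha|}\int\zeta\;\partial^\alpha\bigl(T\av Z\bigr)\,\d I,\label{ibp1}\\
\int(\partial^\alpha f)(I)\,Z\,\d q\,\d w&=-(-1)^{|\alpha|}\int\zeta\;\partial^\alpha\cE[Z]\,\d I .\label{ibp2}
\end{align}
In \eqref{ibp2}, $\partial^\alpha$ contains no derivative with respect to $\mu$, and for type 2 the left-hand integral includes the discs.

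\emph{Step 3: a weak estimate.} We have $\cD\hat I=(\omega A,sG)=O(s)$. Taylor expansion of $f$ at $I$ gives, pointwise,
\[
\cD F=f'(I)\,\cD\hat I+f''(I)\bigl(\cD\hat I,\ \hat I-I+\tfrac h2\cD\hat I\bigr)+O\bigl(\eta^2s\,\|\zeta\|_{C^3}\bigr).
\]
Over the discs only the components $P_i$ occur in this formula. The second term is a sum of second derivatives of $f$ at $I$, multiplied by $O(\eta s)$ functions that do not depend on $\zeta$. We insert the expansion into \eqref{zero}, use \eqref{ibp1} and \eqref{ibp2}, and divide by $s$. This gives
\begin{equation}\label{weak}
\Bigl|\int\zeta\,U\,\d I\Bigr|\le C\eta^2\|\zeta\|_{C^3},\qquad
U=T\av G+\frac\omega s\sum_{i=1}^{d+1}\partial_i\cE[A_i]+\eta\,U_1,
\end{equation}
where $U_1=O(1)$ does not depend on $\zeta$. In particular, $U=O(1)$.

\emph{Step 4: interpolation.} Fix a multi-index $\alpha$, and let $j=d+5+|\alpha|$ and $\varrho=\eta^{1/j}$. Choose a smooth function $k$ with compact support in $\{|I|<1,\ \mu>0\}$, with integral $1$ and with vanishing moments of orders $1,\dots,j-1$. For a point $I_*$ of a still smaller box, which may lie on $\{\mu=0\}$, we use \eqref{weak} with
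\[
\zeta(I)=(-1)^{|\alpha|}\,\partial^\alpha\bigl(\varrho^{-d-2}\,k((I-I_*)/\varrho)\bigr).
\]
Then $\|\zeta\|_{C^3}\le C\varrho^{-j}$. Since $U=O(1)$, the integral $\int\zeta U\,\d I$ differs from $\partial^\alpha U(I_*)$ by at most $C\varrho^j$. Therefore
\[
|\partial^\alpha U(I_*)|\le C(\varrho^j+\eta^2\varrho^{-j})=2C\eta .
\]
So $U=O(\eta)$. As $\cE[A_i]=\cE[a_i]+O(\eta)$, this is the assertion.
\end{proof}

\begin{proposition}\label{prop:slow}
Assume that $\omega\ge\eta^M$ for a fixed integer $M$. Then there is a function $\hat I=I+O(\eta)$ with
\[
\cD\hat I=\omega\bigl(g(I)+O(\eta)\bigr).
\]
\end{proposition}

\begin{proof}
For the first $d+1$ components we take $P_i-\omega W_i$, where $W_i$ is the corrector of Lemma~\ref{lem:av}(b) for $A_i$. Note that $\omega\le\eta$.

For the last component let $s_j=\eta^j+\omega$. Suppose that $\mu_j=\mu+O(\eta)$ satisfies $\cD\mu_j=s_jG$ with $G\in\cA$. By \eqref{mu1} this holds for $j=1$. With the corrector $W$ of Lemma~\ref{lem:av}(b) for $G$, we put $\mu_{j+1}=\mu_j-s_jW$. Lemma~\ref{lem:vol} gives
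\[
\cD\mu_{j+1}=s_j\av G+\eta s_jG'=\omega g_\mu(I)+\eta s_jG''\qquad\text{with }G',G''\in\cA .
\]
Since $\omega\le s_{j+1}$ and $\eta s_j\le s_{j+1}$, the hypothesis holds for $j+1$. Finally, $s_M\le2\omega$, and so $\mu_{M+1}$ has the stated property.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:drift} and~\ref{thm:transport}}\label{sec:end}

Since $\eta\le2\eps^{2\delta}$, the hypothesis of Proposition~\ref{prop:slow} holds for $\omega=\eps$, and also for $\omega=h^2\ge\eps^{2/\delta}$. As long as the numerical solution stays in $\cF(Q)$, summation gives
\begin{equation}\label{sum}
I(Y^n)=I(Y^0)+h\omega\sum_{j=0}^{n-1}g\bigl(I(Y^j)\bigr)+O\bigl(\eta(1+\omega t_n)\bigr).
\end{equation}
Let $\bar I$ be the solution of $\d\bar I/\d\tau=g(\bar I)$ with $\bar I(0)=I(Y^0)$, and suppose that it stays in $Q_0$ up to $\tau_*$. The discrete Gronwall inequality yields
\begin{equation}\label{gron}
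|I(Y^n)-\bar I(\omega t_n)|\le C\eta\qquad\text{for }\ \omega t_n\le\tau_* .
\end{equation}
One step changes $(\chi,\ell,u,\mu)$ by only $O(h)$. Hence, by induction on $n$, the bound \eqref{gron} also shows that the numerical solution does stay in $\cF(Q)$. It remains to identify $g$.

\emph{Case} (G). The first three components of $g$ are those in \eqref{bounce}. Fix $\eps$ and $Y^0$, and let $h\to0$. Then \eqref{step} holds, $\eta\to\eps$, and the numerical solution converges to the solution of $\ddot x=\dot x\times B-\nabla V$ with initial value $Y^0$. This solution therefore stays in a fixed compact set and satisfies \eqref{gron} with $\eps$ in place of $\eta$.

We now use the adiabatic invariance of the magnetic moment \cite{bs,hl20}: along a solution that stays in a fixed compact set, $\mu$ changes by $O(\eps)$ over times $\eps^{-N}$, for every $N$. Letting $\eps\to0$, we conclude that $\bar\mu$ is constant. This applies, for small $\tau_*$, to every initial value in the interior of $Q$. So $g_\mu=0$, and Theorem~\ref{thm:drift} is proved.

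\emph{Case} (A). The gyro-average of $w_\perp w_\perp^\top$ is $\mu|B_1|$ times the projection perpendicular to $b$. Hence
\[
\bigl(f'''(w,w,w)\bigr)_0=u\Bigl(\bigl(u^2-3\mu|B_1|\bigr)f'''(b,b,b)+3\mu|B_1|\,b\cdot\nabla\Delta f\Bigr).
\]
On a passing orbit we insert $u^2=2(H-V-\mu|B_1|)$ and $u\,\d t=\d\ell$. This gives $T\av{a_1}=\Lambda[\psi]$ and $T\av{a_2}=\Lambda[V]$, so that \eqref{ggen} is \eqref{g}. Part (a) of Theorem~\ref{thm:transport} follows.

Trapped orbits and their discs are symmetric under $u\mapsto-u$, while $a_1$ and $a_2$ are odd in $u$. Therefore $\av{a_i}=\cE[a_i]=0$ for either type of family, and so $g=0$. Now \eqref{sum} gives the bound of part (b), and this bound keeps the numerical solution in $\cF(Q)$ as long as $h^2\eta t_n\le c$. \qed

\subsection{Proof of Theorem~\ref{thm:sym}}

Let $S=\operatorname{diag}(1,-1,-1)$ under hypothesis (i) and $S=\operatorname{diag}(1,-1,1)$ under hypothesis (ii). In both cases
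\[
B_1(Sx)=-(\det S)\,SB_1(x),\qquad V(Sx)=V(x).
\]
Since $Sa\times Sa'=(\det S)\,S(a\times a')$, the sequence $Sx^{-n}$ solves \eqref{boris} whenever $x^n$ does. The involution $\cR(q,w)=(Sq,-Sw)$ therefore satisfies
\[
\Phi\circ\cR\circ\Phi=\cR .
\]
It leaves $I$, $P_1$ and $P_2$ invariant. It also satisfies $\cR\circ\Theta_\alpha=\Theta_{-\alpha}\circ\cR$, so that composition with $\cR$ preserves $\cA$.

On the guiding-centre variables, $\cR$ acts as $z\mapsto-z$ in case (i) and as $u\mapsto-u$ in case (ii), and it reverses the flow \eqref{gc}. An orbit that meets the fixed set $\{z=0\}$ or $\{u=0\}$ is thus mapped onto itself. The set of $I\in Q$ with $\cR\Gamma(I)=\Gamma(I)$ is open and closed, and by hypothesis it is not empty. So every orbit of the family is invariant, and
\begin{equation}\label{avR}
\av{G\circ\cR}=\av G\qquad\text{for all }G .
\end{equation}

For any function $Z$ we have
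\begin{equation}\label{DR}
\cD(Z\circ\cR)=-(\cD Z)\circ\cR\circ\Phi .
\end{equation}
By \eqref{comp}, the property $s^{-1}\cD Z\in\cA$ is therefore inherited by the symmetrization $\frac12(Z+Z\circ\cR)$.

Suppose now that $Z\circ\cR=Z$ and $\cD Z=sG$ with $G\in\cA$. Then \eqref{DR} reads $G=-G\circ\cR\circ\Phi$. Composition with $\Phi_0$ does not change averages, and so \eqref{comp} and \eqref{avR} give
\[
\av G=-\av{G\circ\cR}+O(h)=-\av G+O(h).
\]
Thus $\av G=O(h)=O(\eta)$. Let $W$ be the corrector of Lemma~\ref{lem:av}(b) for $G$. The symmetrization $Z'$ of $Z-sW$ then satisfies
\[
Z'\circ\cR=Z',\qquad Z'=Z+O(s),\qquad(\eta s)^{-1}\cD Z'\in\cA .
\]
After $j$ such steps we have a function $Z^{(j)}=Z+O(s)$ with $\cD Z^{(j)}=O(s\eta^j)$.

We choose $j$ so large that $\eta^j\le\eps^N$. We apply the construction to $P_1=p+O(h^2)$ and $P_2=H+O(h^2)$ with $s=h^2$, and to the symmetrization of $\mu_1$ from \eqref{mu1} with $s=\eta$. Summation over $t_n\le\eps^{-N}$ gives the three bounds as long as $Y^n\in\cF(Q)$. These bounds in turn keep $Y^n$ in $\cF(Q)$. \qed

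\subsection{Proof of Theorem~\ref{thm:any}}

Formulas \eqref{incr}, \eqref{trap} and \eqref{nu} hold uniformly in $h$ and $\eps$ without condition \eqref{step}. All bounds in this proof are pointwise. Let $W$ be the function \eqref{W2} for $G=a_1$, on a family that contains $\Gamma(I_*)$. It is independent of $h$ and $\eps$.

Let $h\le\varrho$. Within distance $\varrho$ of $\cF(\{I_*\})$ we have $w=ub+O(\varrho)$ and $w^+=ub+O(\varrho)$, whatever the angle $\theta$ is. The three formulas then give
\[
\cD P_1=h^2\bigl(a_1+O(\varrho)\bigr),\qquad\cD W=XW+O(\varrho)=a_1-g_\psi(I_*)+O(\varrho).
\]
Hence
\[
\cD\bigl(P_1-h^2W\bigr)=h^2\bigl(g_\psi(I_*)+O(\varrho)\bigr).
\]
For small $\varrho$, the function $P_1-h^2W$ is therefore monotone along the numerical trajectory, with a rate of at least $\frac12h^2|g_\psi(I_*)|$. Since it is bounded on the neighbourhood, uniformly in $h,\eps\le\varrho$, the trajectory leaves the neighbourhood within a time $C/h^2$. \qed

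\end{document}
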